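\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\n}{\mathfrak{n}}
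\newcommand{\la}{\longrightarrow}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Qcoh}{Qcoh}

\begin{document}

\title{The telescope conjecture for projective curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The telescope conjecture for a scheme asserts that every smashing subcategory of its derived category, tensor ideal or not, is generated by perfect complexes. We determine the dimensions in which this is true for all projective schemes, and for all smooth projective varieties, over an infinite field. The conjecture holds for every smooth curve. It fails for an integral rational projective curve with one singular point, and it fails for a smooth projective surface with ample canonical bundle. More generally, every smooth projective variety $Y$ of dimension at least two with $H^1(Y,\Ocal_Y)=0$ is dominated by a smooth counterexample of the same dimension. All counterexamples come from one explicit category of representations of a quiver with three vertices.
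\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The telescope conjecture originates in the work of Bousfield and Ravenel in stable homotopy theory (see \cite{Bou,Rav}). For a compactly generated triangulated category, it says that the kernel of every coproduct preserving localisation functor is generated by compact objects. Such kernels are called smashing subcategories. Where the conjecture is true, their classification reduces to that of the thick subcategories of compact objects.

\smallskip

In algebraic geometry, the category of interest is the derived category $\Dcal(X)$ of quasi-coherent sheaves on a noetherian scheme $X$, and its compact objects are the perfect complexes. Neeman proved the conjecture for affine $X$ in \cite{N1}, and Keller showed in \cite{Ke} that the noetherian hypothesis cannot be dropped. For an arbitrary noetherian scheme, those smashing subcategories which are tensor ideals are generated by perfect complexes (see \cite{AJS,BF}). A projective scheme, however, usually has many smashing subcategories which are not tensor ideals, and these cannot be studied on an affine cover. The case of $\PP^1$ follows from the theorem of Krause and \v{S}\v{t}ov\'{\i}\v{c}ek on hereditary rings (see \cite{KS} and also \cite{KSt}). Antieau pointed out in \cite[\S1]{A} that this was then the only non-affine variety for which the conjecture was known to hold.

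Recently, Frolov showed that the conjecture fails for some smooth and proper stable category \cite[Theorem 1.3]{F}. Finiteness conditions on the category are therefore not enough. One may still hope for a positive answer on curves or on smooth surfaces, where, to our knowledge, no counterexample has appeared. We settle both cases. For curves, the answer depends on the singularities.

\begin{theorem}[Theorems \ref{regular curves} and \ref{singular curve}]\label{main curves}
Let $k$ be an infinite field.
\begin{enumerate}
\item The telescope conjecture holds for every smooth curve over $k$.
\item There is an integral projective curve over $k$, with normalisation $\PP^1$ and with exactly one singular point, for which the telescope conjecture fails.
\end{enumerate}
\end{theorem}

From dimension two onwards, smoothness no longer helps.

\begin{theorem}[Theorem \ref{smooth varieties}]\label{main surfaces}
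Let $Y$ be a smooth projective variety of dimension $d\ge2$ over an infinite field, with $H^1(Y,\Ocal_Y)=0$. There is a surjective morphism $X\la Y$, where $X$ is a smooth projective variety of dimension $d$ with ample canonical bundle for which the telescope conjecture fails. In particular, the conjecture fails for a smooth projective surface.
\end{theorem}

Projective schemes of dimension zero are affine, so Neeman's theorem completes the picture.

\begin{corollary}
Let $k$ be an infinite field and $d\geq 0$.
\begin{enumerate}
\item The telescope conjecture holds for all projective $k$-schemes of dimension $d$ if and only if $d=0$.
\item It holds for all smooth projective $k$-varieties of dimension $d$ if and only if $d\le 1$.
\end{enumerate}
\end{corollary}

The usual way to turn an algebraic example into a geometric one is to embed its whole derived category into that of a variety, as in \cite{O}. The dimension of the variety is then dictated by the algebra. We embed only an abelian category $\Acal$ of modules, and we keep track only of $\Hom$ and $\Ext^1$. The category $\Acal$ has a proper extension-closed abelian subcategory $\Bcal$. The complexes whose cohomology sheaves come from $\Bcal$ form the orthogonal class of a smashing subcategory, and we exhibit a sheaf outside this class which perfect complexes cannot separate from it. On a surface, the embedding of $\Acal$ is obtained by cutting down Orlov's realisation with ample divisors. This method does not reach dimension one, because restriction to an ample curve changes $\Ext^1$. There we build the relations of the algebra into a singular point instead.

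Several ingredients have earlier sources. The underlying mechanism, an idempotent ideal which perfect complexes do not detect, is that of \cite{Ke}. Skew Laurent extensions of the kind used in \S\ref{skew} are the starting point of \cite{F}. The idea of encoding the equations of an algebra in a finite dimensional algebra, once certain maps are inverted, is due to Neeman, Ranicki and Schofield \cite{NRS}. We need a different encoding, whose relations have the special shape that a curve singularity can impose. Finally, the description of torsion-free sheaves by gluing data on the normalisation is a standard tool (see \cite{DG}).

\smallskip

\noindent\textbf{Structure of the paper:} Section 2 recalls smashing subcategories and shows how to obtain them from abelian categories of sheaves. The categories $\Bcal\subseteq\Acal$ are constructed in Section 3, and Section 4 turns them into a criterion for the failure of the conjecture. Section 5 treats curves and Section 6 treats smooth varieties of higher dimension. Section 7 contains examples.

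\smallskip

\noindent\textbf{Notation.} Throughout, $k$ is an infinite field, and unadorned tensor products of vector spaces are taken over $k$. Varieties are separated and geometrically integral. For a ring $\Lambda$, we write $\Mod\Lambda$ for the category of all left $\Lambda$-modules and $\Dcal(\Lambda)$ for its unbounded derived category. For a separated noetherian scheme $X$, we put $\Dcal(X)=\Dcal(\Qcoh X)$. Subcategories are full and closed under isomorphisms, and $\Scal^\perp$ denotes the class of objects which receive no non-zero map from an object of $\Scal$.

\section{Preliminaries: Smashing subcategories}

Let $X$ be a separated noetherian scheme. The category $\Dcal(X)$ is compactly generated, and its compact objects are the perfect complexes (see \cite{N2}). When we speak of limits and colimits in $\Dcal(X)$, we regard it as a presentable stable $\infty$-category.

A triangulated subcategory $\Scal$ of $\Dcal(X)$ is \textbf{smashing} if $\Scal$ and $\Scal^\perp$ are closed under coproducts and every object $K$ fits into a triangle
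\[ \Gamma K\la K\la LK\la \Gamma K[1] \]
with $\Gamma K$ in $\Scal$ and $LK$ in $\Scal^\perp$. This triangle is functorial, and $L$ preserves all colimits. We say that the \textbf{telescope conjecture holds for $X$} if every smashing subcategory $\Scal$ is the smallest coproduct-closed triangulated subcategory containing the perfect complexes in $\Scal$. In that case, an object $K$ lies in $\Scal^\perp$ as soon as $\RHom(P,K)=0$ for all perfect $P$ in $\Scal$.

Products in $\Dcal(X)$ do not commute with taking cohomology sheaves. They do preserve $\Dcal^{\ge0}(X)$, and in the other direction we have the following bound.

\begin{lemma}\label{products}
Let $X$ be a projective $k$-scheme of dimension $d$. Any product of objects of $\Dcal^{\le0}(X)$ lies in $\Dcal^{\le d}(X)$.
\end{lemma}

\begin{proof}
Let $K=\prod K_j$ with $K_j$ in $\Dcal^{\le0}(X)$, and let $m>d$. Since $X$ is covered by $d+1$ affine open sets, we have $H^m(X,K_j(r))=0$ for all $j$ and $r$. Hence $H^m(X,K(r))=\Hom(\Ocal_X(-r),K[m])=0$ for all $r$. If $X_s$ is the affine open set defined by a section $s$ of $\Ocal_X(1)$, then
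\[ H^0(X_s,H^m(K))=H^m(X_s,K)=\varinjlim_r H^m(X,K(r))=0. \]
These open sets cover $X$, so $H^m(K)=0$.
\end{proof}

For a subcategory $\Wcal$ of $\Qcoh X$, let $\Dcal_\Wcal(X)$ consist of the complexes all of whose cohomology sheaves lie in $\Wcal$.

\begin{proposition}\label{smashing from wide}
Let $X$ be a projective $k$-scheme, and let $\Wcal$ be a subcategory of $\Qcoh X$ such that
\begin{enumerate}
\item $\Wcal$ is closed under kernels, cokernels, extensions and coproducts;
\item $\Wcal$ is closed under products taken in $\Dcal(X)$;
\item $\Wcal$ is equivalent to the category of modules over a ring.
\end{enumerate}
Then $\Dcal_\Wcal(X)=\Scal^\perp$ for a smashing subcategory $\Scal$ of $\Dcal(X)$.
\end{proposition}

\begin{proof}
By (1), $\Dcal_\Wcal(X)$ is a triangulated subcategory closed under coproducts. We show that it is closed under products. Let $(K_j)$ be a family of its objects, let $n\in\Z$ and put $d=\dim X$. The product of the truncations $\tau^{>n}K_j$ lies in $\Dcal^{>n}(X)$, and by Lemma \ref{products} the product of the $\tau^{<n-d}K_j$ lies in $\Dcal^{<n}(X)$. Therefore
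\[ H^n\Big(\prod_j K_j\Big)\cong H^n\Big(\prod_j\tau^{\ge n-d}\tau^{\le n}K_j\Big). \]
The product on the right is a finite iterated extension of the objects $\prod_jH^m(K_j)[-m]$ with $n-d\le m\le n$. By (2) it lies in $\Dcal_\Wcal(X)$, and so $H^n(\prod K_j)$ lies in $\Wcal$.

Thus $\Dcal_\Wcal(X)$ is closed under all limits and colimits. It is the fibre product of the cohomology functor $\Dcal(X)\la(\Qcoh X)^\Z$ and the inclusion $\Wcal^\Z\la(\Qcoh X)^\Z$. Both functors preserve filtered colimits, and the three categories are accessible, the category $\Wcal^\Z$ by (3). So $\Dcal_\Wcal(X)$ is accessible by \cite[Proposition 5.4.6.6]{L}, and hence presentable. By the adjoint functor theorem \cite[Corollary 5.5.2.9]{L}, its inclusion into $\Dcal(X)$ has a left adjoint. The kernel $\Scal$ of this adjoint is as required.
\end{proof}

\section{An algebra with three simple modules}

In this section we construct a finite dimensional algebra $\Lambda$ and a category of $\Lambda$-modules in which the equation $tx=x^2t$ holds.

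\subsection{A skew Laurent ring}\label{skew}
Consider the valuation ring
\[ B=\bigcup_{n\ge0}k[x^{1/2^n}]_{(x^{1/2^n})}, \]
with maximal ideal $\n$, residue field $k$ and field of fractions $B'$. Let $\sigma$ be the $k$-automorphism of $B$ which sends $x^q$ to $x^{2q}$. We put
\[ R=B[t^{\pm1};\sigma],\qquad\text{where } tb=\sigma(b)t \text{ for } b\in B. \]
Reduction modulo $\n$ gives a ring homomorphism $R\la k[t^{\pm1}]\subseteq k(t)$ which kills $x$. On the other hand, $R$ is a subring of the noetherian domain $B'[t^{\pm1};\sigma]$, and hence of its division ring of fractions $D$.

\begin{lemma}\label{specialisation}
Let $P$ be a bounded complex of finitely generated free right $R$-modules. If $P\otimes_Rk(t)$ is acyclic, then so is $P\otimes_RD$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an $r\times r$ matrix over $R$ which is singular over $D$. After clearing denominators on the right, we find a non-zero column $v=\sum_jt^jv_j$ with $v_j\in(B')^r$ and $\varphi v=0$. Among the finitely many non-zero entries of the $v_j$, choose one of least valuation and divide $v$ by it on the right. Then $v$ has entries in $R$ and is non-zero modulo $\n$. So $\varphi$ is singular over $k(t)$.

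Applying this to square submatrices, we see that the rank of any matrix over $R$ is at least as large over $D$ as over $k(t)$. Let $n_j$ be the rank of $P^j$, and let $r_j$ and $r'_j$ be the ranks of the differential $P^j\la P^{j+1}$ over $k(t)$ and over $D$. Then
\[ n_j=r_{j-1}+r_j\le r'_{j-1}+r'_j\le n_j, \]
and so $P\otimes_RD$ is acyclic.
\end{proof}

\subsection{The algebra and its admissible modules}\label{algebra}
Put $y=1+x$ and $w=1+x^2$, so that $wt=ty$, and consider the finite set of units
\[ G=\{1,\ y,\ y^2,\ w,\ t,\ ty\}\subseteq R. \]
For $\alpha\in\{1,2\}$ we write $\alpha'=3-\alpha$, and $E_{\alpha\beta}$ denotes a $2\times2$ matrix unit. A $2\times2$ matrix $m$ over a ring is said to have \textbf{rank one with pivot $(\alpha,\beta)$} if $m_{\alpha\beta}$ is invertible and
\begin{equation}\label{rank one}
m_{\alpha'\beta'}=m_{\alpha'\beta}\,m_{\alpha\beta}^{-1}\,m_{\alpha\beta'}.
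\end{equation}
The following matrices over $R$ have rank one with the indicated pivots:
\begin{enumerate}
\item[(i)] $gE_{\alpha\beta}$, with pivot $(\alpha,\beta)$, for $g\in G$ and $\alpha,\beta\in\{1,2\}$;
\item[(ii)] $gE_{\alpha\beta}+E_{\alpha\beta'}$ and $gE_{\alpha\beta}+E_{\alpha'\beta}$, with pivot $(\alpha,\beta)$, for $g\in G$ and $\alpha,\beta\in\{1,2\}$;
\item[(iii)] $E_{11}+gE_{12}+g'E_{21}+g'gE_{22}$, with pivot $(1,1)$, whenever $g$, $g'$ and $g'g$ lie in $G$.
\end{enumerate}
We enumerate them as $m_1,\dots,m_N$, starting with $m_1=E_{11}$ and $m_2=E_{22}$. Each index $i$ comes with its pivot, and a matrix may occur twice with different pivots. Let $H$ be the $k$-span of the $m_i$. It is already spanned by the matrices of type (i). Put
\[ U=\Big\{u\in k^N\ \Big|\ \sum_iu_im_i=0\Big\}. \]

Let $\Lambda$ be the algebra given by the quiver with vertices $0,1,2$, arrows
\[ a_1,\dots,a_N\colon 0\la1,\qquad b_1,\dots,b_N\colon1\la2,\qquad h\colon0\la2, \]
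and relations
\begin{equation}\label{relations}
\sum_iu_i\,b_ia_i=0\qquad\text{for all }u\in U.
\end{equation}
It is finite dimensional, of global dimension at most two. We view a $\Lambda$-module $M$ as a representation $(M_0,M_1,M_2)$ of this quiver, and we write $a\colon M_0\la M_1^N$ and $b\colon M_1^N\la M_2$ for the maps with components $a_i$ and $b_i$. The arrow $h$ occurs in no relation and will only matter in \S\ref{subsection singular}.

\begin{definition}
A $\Lambda$-module $M$ is \textbf{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] The maps $\binom{a_1}{a_2}\colon M_0\la M_1^2$ and $(b_1\ b_2)\colon M_1^2\la M_2$ are bijective. We use them to identify $M_0$ and $M_2$ with $M_1^2$, so that each $a_i$ becomes a row and each $b_i$ a column with two entries in $\End_k(M_1)$.
\item[(A2)] If the index $i$ has pivot $(\alpha,\beta)$, then the $\beta$-th entry of $a_i$ and the $\alpha$-th entry of $b_i$ are bijective.
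\end{enumerate}
The category of admissible modules is denoted by $\Acal$.
\end{definition}

Condition (A1) asks for certain natural transformations to be invertible, and the functors involved are exact and preserve products and coproducts. The same is true of (A2) on the category defined by (A1). Hence $\Acal$ is closed in $\Mod\Lambda$ under kernels, cokernels, extensions, products and coproducts. In an admissible module, $a$ and all the $b_i$ are injective, while $b$ and all the $a_i$ are surjective.

Let $M$ be admissible. By \eqref{relations}, there is a $k$-linear map
\[ \mu\colon H\la\Mat_2(\End_k(M_1)),\qquad \mu(m_i)=b_ia_i. \]
We have $\mu(E_{11})=E_{11}$ and $\mu(E_{22})=E_{22}$. By (A2), the matrix $\mu(m_i)$ has rank one with the same pivot as $m_i$.

\begin{lemma}\label{monomial}
For $g\in G$, we have $\mu(gE_{\alpha\beta})=g_{\alpha\beta}E_{\alpha\beta}$ for an automorphism $g_{\alpha\beta}$ of $M_1$. Moreover, $(g'g)_{22}=g'_{22}\,g_{22}$ whenever $g$, $g'$ and $g'g$ lie in $G$.
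\end{lemma}

\begin{proof}
Let $m$ have rank one with pivot $(\alpha,\beta)$, and let $\varepsilon$ be invertible. If $m+\varepsilon E_{\alpha\beta'}$ also satisfies \eqref{rank one}, then subtracting the two equations gives $m_{\alpha'\beta}m_{\alpha\beta}^{-1}\varepsilon=0$, that is, $m_{\alpha'\beta}=0$. Likewise, if $m+\varepsilon E_{\alpha'\beta}$ satisfies \eqref{rank one}, then $m_{\alpha\beta'}=0$. In either case $m_{\alpha'\beta'}=0$.

In view of the matrices of type (ii), the first claim therefore holds for $gE_{\alpha\beta}$ provided that it holds for $E_{\alpha\beta'}$ and $E_{\alpha'\beta}$. It holds for $E_{11}$ and $E_{22}$, hence for $E_{12}$ and $E_{21}$, and hence in general.

Equation \eqref{rank one} for the image of a matrix of type (iii) now reads $(g'g)_{22}=g'_{21}g_{12}$. Taking $g=g'=1$ shows that $1_{21}$ and $1_{12}$ are mutually inverse. Taking $g=1$ or $g'=1$ gives $g'_{22}=g'_{21}1_{12}$ and $g_{22}=1_{21}g_{12}$. Thus $g'_{22}g_{22}=g'_{21}g_{12}=(g'g)_{22}$.
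\end{proof}

We put $x_M=y_{22}-1$ and $t_M=t_{22}$. These endomorphisms of $M_1$ are natural in $M$, and $t_M$ is invertible. Since $w=y^2-2y+2$ and $\mu$ is linear, Lemma \ref{monomial} gives $w_{22}=1+x_M^2$. The equality $wt=ty$ then yields
\begin{equation}\label{squaring}
x_M=t_M^{-1}\,x_M^2\,t_M.
\end{equation}

\begin{proposition}\label{B}
The subcategory $\Bcal=\{M\in\Acal\mid x_M=0\}$ is closed in $\Mod\Lambda$ under kernels, cokernels, extensions, products and coproducts. It is equivalent to the category of modules over a ring.
\end{proposition}

\begin{proof}
If $M$ is an extension of two modules in $\Bcal$, then $M$ is admissible and $x_M^2=0$. So $x_M=0$ by \eqref{squaring}. The other closure properties follow from the naturality of $x_M$. By \cite[Theorem 1.2]{GdP}, a subcategory of $\Mod\Lambda$ closed under kernels, cokernels, products and coproducts is equivalent to $\Mod\Lambda'$ for a ring epimorphism $\Lambda\la\Lambda'$.
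\end{proof}

\begin{example}\label{tautological}
We define a $\Lambda$-$R$-bimodule $T$ by $T_0=T_2=R^2$ and $T_1=R$, with $h=0$. If the index $i$ has pivot $(\alpha,\beta)$, then $b_i$ is left multiplication by the $\beta$-th column of $m_i$, and $a_i$ is left multiplication by $(m_i)_{\alpha\beta}^{-1}$ times the $\alpha$-th row of $m_i$. By \eqref{rank one} we have $b_ia_i=m_i$, so the relations \eqref{relations} hold.

For every ring homomorphism $R\la S$, the module $M=T\otimes_RS$ is admissible, and $x_M$ is left multiplication by the image of $x$ on $M_1=S$. In particular, $T\otimes_Rk(t)$ lies in $\Bcal$, whereas $T\otimes_RD$ lies in $\Acal$ but not in $\Bcal$.
\end{example}

The following exactness property is needed for curves.

\begin{lemma}\label{exactness}
Let $M$ be admissible, and let $v\in M_1^N$ satisfy $\sum_iu_ib_iv_i=0$ for all $u\in U$. Then $v$ lies in the image of $a\colon M_0\la M_1^N$.
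\end{lemma}

\begin{proof}
The elements in the image of $a$ satisfy the hypothesis by \eqref{relations}. By (A1), we may thus subtract such an element and assume that $v_1=v_2=0$. We claim that then $v=0$.

By hypothesis there is a $k$-linear map $\psi\colon H\la M_2=M_1^2$ with $\psi(m_i)=b_iv_i$, and we have $\psi(E_{11})=\psi(E_{22})=0$. If $m_i=gE_{\alpha\beta}$ is of type (i), then the $\alpha'$-th entry of $b_i$ vanishes, by Lemma \ref{monomial} and (A2). So $\psi(gE_{\alpha\beta})$ lies in the $\alpha$-th summand of $M_1^2$. If $m_i=gE_{\alpha\beta}+E_{\alpha'\beta}$, then for the same reasons both entries of $b_i$ are bijective. The two components of $b_iv_i$ are $\psi(gE_{\alpha\beta})$ and $\psi(E_{\alpha'\beta})$, and therefore
\[ \psi(gE_{\alpha\beta})=0\quad\text{if and only if}\quad\psi(E_{\alpha'\beta})=0. \]
Fix $\beta$. Taking $\alpha=\beta'$ gives $\psi(gE_{\beta'\beta})=0$ for all $g\in G$, and in particular for $g=1$. Taking $\alpha=\beta$ then gives $\psi(gE_{\beta\beta})=0$ for all $g\in G$. Hence $\psi=0$, and $v=0$ because every $b_i$ is injective.
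\end{proof}

\section{A criterion for the failure of the conjecture}

Let $X$ be a projective $k$-scheme. A bounded complex $\Ecal$ of coherent $\Ocal_X\otimes\Lambda^{\rm op}$-modules defines a triangle functor
\[ \Phi=\Ecal\Lotimes_\Lambda-\colon\Dcal(\Lambda)\la\Dcal(X) \]
which preserves coproducts. We say that $\Ecal$ \textbf{realises $\Acal$ on $X$} if $\Phi$ restricts to a fully faithful functor $\Acal\la\Qcoh X$ whose essential image is closed under extensions. No condition is imposed on $\Ext^i$ for $i\ge2$.

\begin{theorem}\label{criterion}
If $\Acal$ can be realised on a projective $k$-scheme $X$, then the telescope conjecture fails for $X$.
\end{theorem}

\begin{proof}
Let $\Ecal$ realise $\Acal$. For a perfect complex $P$ on $X$, consider the complex of right $\Lambda$-modules $K_P=\RHom(P,\Ecal)$. Its total cohomology is finite dimensional, because $X$ is projective. As $\Lambda$ has finite global dimension, we may take $K_P$ to be a bounded complex whose terms are finite direct sums of indecomposable projective modules. There is a natural isomorphism
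\begin{equation}\label{projection formula}
K_P\otimes_\Lambda M\cong\RHom(P,\Phi M)\qquad\text{for } M\in\Dcal(\Lambda).
\end{equation}
Indeed, the canonical map is invertible for $M=\Lambda$, and both sides are triangle functors preserving coproducts. The left hand side also preserves products. Since perfect complexes generate $\Dcal(X)$, it follows that $\Phi$ preserves products.

The restriction of $\Phi$ to $\Acal$ is exact and fully faithful, so it also reflects exactness. By Proposition \ref{B}, the essential image $\Wcal$ of $\Bcal$ therefore satisfies the three conditions of Proposition \ref{smashing from wide}. Let $\Scal$ be the smashing subcategory with $\Scal^\perp=\Dcal_\Wcal(X)$.

Let $P$ be a perfect complex in $\Scal$, and let $T$ be the bimodule of Example \ref{tautological}. Then $K_P\otimes_\Lambda T$ is a bounded complex of finitely generated free right $R$-modules. The sheaf $\Phi(T\otimes_Rk(t))$ lies in $\Wcal$, so $K_P\otimes_\Lambda T\otimes_Rk(t)$ is acyclic by \eqref{projection formula}. By Lemma \ref{specialisation}, so is $K_P\otimes_\Lambda T\otimes_RD$. This means that
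\[ \RHom(P,\Phi(T\otimes_RD))=0. \]
If $\Scal$ were generated by perfect complexes, then the sheaf $\Phi(T\otimes_RD)$ would lie in $\Scal^\perp$, and hence in $\Wcal$. By full faithfulness, $T\otimes_RD$ would lie in $\Bcal$. This contradicts Example \ref{tautological}.
\end{proof}

\section{Curves}

\subsection{Regular curves}
We begin with the positive result. It is an analogue of the theorem on hereditary rings in \cite{KS}, and the noetherian hypothesis allows a short proof.

\begin{theorem}\label{regular curves}
The telescope conjecture holds for every regular separated noetherian scheme $X$ of dimension at most one.
\end{theorem}

\begin{proof}
Every coherent sheaf on $X$ is perfect. The category $\Qcoh X$ is hereditary, so every complex is the coproduct of its shifted cohomology sheaves. Let $\Scal$ be a smashing subcategory and put $\Xcal=\Scal\cap\Qcoh X$. As $\Scal$ is closed under coproducts and summands, we have $\Scal=\Dcal_\Xcal(X)$. Looking at cones, we see that $\Xcal$ contains the kernel, the cokernel and hence the image of every morphism between its objects. It suffices to show that every $E$ in $\Xcal$ is the directed union of its coherent subsheaves which lie in $\Xcal$.

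Let $F\subseteq E$ be coherent. Since $F$ is compact and the localisation functor $L$ preserves colimits, we have
\[ \varinjlim_{F'}\Hom(F,LF')=\Hom(F,LE)=0, \]
where $F'$ runs over the coherent subsheaves of $E$ containing $F$. So the composite $F\la F'\la LF'$ vanishes for some $F'$, and the inclusion $F\la F'$ factors through $\Gamma F'\la F'$. Let $F''$ be the image of $H^0(\Gamma F')\la F'\subseteq E$. It contains $F$, and it is coherent because it is a subsheaf of $F'$. It lies in $\Xcal$ because $H^0(\Gamma F')$ and $E$ do.
\end{proof}

\subsection{A singular curve}\label{subsection singular}
Let $N$ and $U\subseteq k^N$ be as in \S\ref{algebra}. Fix a coordinate $z$ on $\PP^1$ and distinct points $z_1,\dots,z_N\in k$. Let $\widetilde A\subseteq k(z)$ be the ring of functions regular at all the $z_i$, and put
\begin{align*}
A&=\{f\in\widetilde A\mid f(z_1)=\dots=f(z_N)\text{ and }(f'(z_1),\dots,f'(z_N))\in U\},\\
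\cc&=\{f\in\widetilde A\mid f(z_i)=f'(z_i)=0\text{ for all }i\}.
\end{align*}
By the Leibniz rule, $A$ is a subring of $\widetilde A$. It is local, and it contains the principal ideal $\cc$ of $\widetilde A$. By the usual pinching construction \cite[Chapter IV, \S1]{Se}, there are an integral projective curve $C$ and a point $p\in C$ with $\Ocal_{C,p}=A$, such that the normalisation $\nu\colon\PP^1\la C$ identifies $\PP^1\setminus\{z_1,\dots,z_N\}$ with $C\setminus\{p\}$.

For a vector space $V$, the sheaf $\nu_*(\Ocal_{\PP^1}\otimes V)$ has stalk $\widetilde A\otimes V$ at $p$. The \textbf{jet} of an element $s$ of this stalk is the pair $\big((s(z_i))_i,(s'(z_i))_i\big)$. Taking jets identifies $(\widetilde A/\cc)\otimes V$ with $V^N\oplus V^N$. A function $f\in A$ with common value $\lambda$ and vector of derivatives $u\in U$ acts on jets by
\begin{equation}\label{action}
f\cdot(v,\dot v)=(\lambda v,\ \lambda\dot v+uv),\qquad\text{where } uv=(u_iv_i)_i.
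\end{equation}
Every pair $(\lambda,u)\in k\oplus U$ arises from some $f\in A$.

Let $M$ be a $\Lambda$-module. We regard $M_0$, $M_1^N$ and $M_2$ as skyscraper sheaves at $p$, on which $A$ acts through its residue field. Let $F^0(M)$ be the fibre product of the evaluation map $\nu_*(\Ocal_{\PP^1}\otimes M_1)\la M_1^N$ and of $a\colon M_0\la M_1^N$. Its sections near $p$ are the pairs $(s,e)$ with $s(z_i)=a_ie$ for all $i$. Put $F^1(M)=M_2$ and
\[ \delta\colon F^0(M)\la F^1(M),\qquad \delta(s,e)=\sum_ib_is'(z_i)-he. \]
For $f$ as in \eqref{action}, we get $\delta(fs,\lambda e)=\lambda\delta(s,e)+\sum_iu_ib_ia_ie$. So the relations \eqref{relations} say precisely that $\delta$ is $\Ocal_C$-linear.

The evaluation map is surjective, so the functor $F^0$ is exact, and so is $F^1$. Both preserve coproducts and send $\Lambda$ to a coherent sheaf. Hence, for the complex $\Ecal=\big(F^0(\Lambda)\la F^1(\Lambda)\big)$ in degrees $0$ and $1$, we have
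\[ \Ecal\Lotimes_\Lambda M\cong\big(F^0(M)\overset{\delta}{\la}F^1(M)\big). \]
If $M$ is admissible, then $a$ is injective and $b$ is surjective. So $\delta$ is surjective, and its kernel is the subsheaf
\[ F(M)\subseteq\nu_*(\Ocal_{\PP^1}\otimes M_1) \]
defined by the condition that the jet at $p$ lies in
\[ J(M)=\{(ae,\dot v)\mid e\in M_0,\ b\dot v=he\}. \]
The first projection of $J(M)$ has image $aM_0$ and kernel $0\oplus\Ker b$.

\begin{lemma}\label{hulls}
Let $M$ be admissible.
\begin{enumerate}
\item The $\widetilde A$-module generated by $F(M)_p$ is $\widetilde A\otimes M_1$. In particular, $\cc F(M)_p=\cc\otimes M_1$.
\item Every $\widetilde A$-submodule of $\widetilde A\otimes M_1$ which is contained in $F(M)_p$ is contained in $\cc\otimes M_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quotient of $\widetilde A\otimes M_1$ by $\widetilde AF(M)_p$ is a module over the artinian ring $\widetilde A/\cc$. Its fibre at $z_i$ is the cokernel of $a_i$, which is zero. So the quotient vanishes.

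(2) A non-zero $\widetilde A$-submodule of $(\widetilde A/\cc)\otimes M_1$ contains a jet $(0,\dot v)$ such that $\dot v$ has exactly one non-zero coordinate. Such a jet is not in $J(M)$, because every $b_i$ is injective.
\end{proof}

\begin{proposition}\label{fully faithful}
The functor $F\colon\Acal\la\Qcoh C$ is fully faithful.
\end{proposition}

\begin{proof}
A morphism of admissible modules is determined by its component at the vertex $1$, so $F$ is faithful. Let $\varphi\colon F(M)\la F(M')$ be a morphism of sheaves. At the generic point it gives a $k(z)$-linear map $k(z)\otimes M_1\la k(z)\otimes M'_1$, which determines $\varphi$. By Lemma \ref{hulls}(1), this map sends $\Ocal_{\PP^1}\otimes M_1$ into $\Ocal_{\PP^1}\otimes M'_1$. Taking global sections, we see that it is induced by a $k$-linear map $\varphi_1\colon M_1\la M'_1$.

The map $\varphi_1$ sends $J(M)$ into $J(M')$. In particular, it sends $aM_0$ into $aM'_0$, and the kernel of $b$ in $M_1^N$ into the kernel of $b$ in $(M'_1)^N$. It thus induces maps $\varphi_0\colon M_0\la M'_0$ and $\varphi_2\colon M_2\la M'_2$ which commute with all $a_i$ and $b_i$. Given $e\in M_0$, choose $\dot v$ with $b\dot v=he$. Then $(a\varphi_0e,\varphi_1\dot v)$ lies in $J(M')$, so
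\[ h\varphi_0e=b\varphi_1\dot v=\varphi_2b\dot v=\varphi_2he. \]
Hence $(\varphi_0,\varphi_1,\varphi_2)$ is a morphism of $\Lambda$-modules, and it induces $\varphi$.
\end{proof}

\begin{proposition}\label{extension closed}
The essential image of $F\colon\Acal\la\Qcoh C$ is closed under extensions.
\end{proposition}

\begin{proof}
Let $0\la F(M')\la E\la F(M'')\la0$ be exact, with $M'$ and $M''$ admissible. Then $E$ is torsion-free, so its stalks embed into its generic stalk. Let $\widetilde E$ be the quotient of $\nu^*E$ by its torsion. We have $E\subseteq\nu_*\widetilde E$, with equality away from $p$, and $(\nu_*\widetilde E)_p=\widetilde AE_p$.

We first show that $\widetilde E$ is a trivial bundle. Since $\cc$ is an ideal of $\widetilde A$ contained in $A$, the module $\cc E_p$ is an $\widetilde A$-module contained in $E_p$. It maps onto $\cc F(M'')_p=\cc\otimes M''_1$. The kernel of this map is an $\widetilde A$-module which lies between $\cc F(M')_p$ and $F(M')_p$, so it equals $\cc\otimes M'_1$ by Lemma \ref{hulls}. We obtain an exact sequence
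\begin{equation}\label{conductor sequence}
0\la\cc\otimes M'_1\la\cc E_p\la\cc\otimes M''_1\la0.
\end{equation}
Dividing by a generator of the principal ideal $\cc$, we conclude that the sequence
\[ 0\la\Ocal_{\PP^1}\otimes M'_1\la\widetilde E\la\Ocal_{\PP^1}\otimes M''_1\la0 \]
is exact at the points $z_i$, and hence everywhere. It splits, because $H^1(\PP^1,\Ocal_{\PP^1}\otimes M'_1)=0$. So $\widetilde E=\Ocal_{\PP^1}\otimes M_1$ with $M_1=M'_1\oplus M''_1$.

The stalk $E_p$ contains $\cc E_p=\cc\otimes M_1$. Therefore $E$ is the subsheaf of $\nu_*(\Ocal_{\PP^1}\otimes M_1)$ defined by an $A$-submodule of jets $J\subseteq M_1^N\oplus M_1^N$. By \eqref{conductor sequence}, there is an exact sequence
\[ 0\la J(M')\la J\la J(M'')\la0. \]
Let $M_0\subseteq M_1^N$ be the image of the first projection of $J$, and let $0\oplus Z$ be its kernel. Write $0\oplus Z'$ and $0\oplus Z''$ for the corresponding kernels in $J(M')$ and $J(M'')$.

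We claim that $Z\la Z''$ is surjective. Let $\dot v''\in Z''$, and lift $(0,\dot v'')$ to $(v,\dot v)\in J$. Then $v$ lies in $(M'_1)^N$. For every $u\in U$, the jet $(0,uv)$ lies in $J$ by \eqref{action}. It maps to zero in $J(M'')$, so it lies in $J(M')$. This means that $\sum_iu_ib_iv_i=0$ in $M'_2$. By Lemma \ref{exactness}, $v$ lies in $aM'_0$, and so $(v,\dot v')\in J(M')$ for some $\dot v'$. Now $\dot v-\dot v'$ is an element of $Z$ which lifts $\dot v''$.

Put $M_2=M_1^N/Z$. By the claim and the snake lemma, the sequences
\[ 0\la M'_j\la M_j\la M''_j\la0 \]
are exact for $j=0,1,2$. Let $a\colon M_0\la M_1^N$ be the inclusion, let $b\colon M_1^N\la M_2$ be the projection, and define $h(v)=b\dot v$ for $(v,\dot v)\in J$. For $v\in M_0$ and $u\in U$ we have $uv\in Z$ by \eqref{action}, so the relations \eqref{relations} hold. Thus $M$ is a $\Lambda$-module, and it is an extension of $M''$ by $M'$. In particular, $M$ is admissible. By construction $J=J(M)$, and hence $E\cong F(M)$.
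\end{proof}

\begin{theorem}\label{singular curve}
The telescope conjecture fails for the integral projective curve $C$.
\end{theorem}

\begin{proof}
By Propositions \ref{fully faithful} and \ref{extension closed}, the complex $\Ecal$ realises $\Acal$ on $C$. Now apply Theorem \ref{criterion}.
\end{proof}

\section{Smooth surfaces and varieties of higher dimension}

We will use the following theorem of Orlov. It applies to $\Lambda$, since the quiver of $\Lambda$ has no oriented cycles.

\begin{theorem}\cite[Theorem 2.6]{O}\label{Orlov}
Consider a $k$-algebra given by a finite quiver with relations and without oriented cycles. There are a smooth projective variety $Z$, which is a tower of projective bundles, and an exact $k$-linear functor $\Psi$ from finite dimensional modules to coherent sheaves on $Z$ such that
\begin{enumerate}
\item the induced functor between bounded derived categories is fully faithful;
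\item $\Psi$ sends simple modules to line bundles, and all modules to vector bundles.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{smooth varieties}
Let $Y$ be a smooth projective variety of dimension $d\ge2$ with $H^1(Y,\Ocal_Y)=0$. There are a smooth projective variety $X$ of dimension $d$ with ample canonical bundle and a surjective morphism $X\la Y$ such that the telescope conjecture fails for $X$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{Orlov} to $\Lambda$. Let $L_0,L_1,L_2$ be the images of the simple modules $S_0,S_1,S_2$, and put $L_{jl}=L_j^{-1}\otimes L_l$. We use the same symbols for pullbacks of these line bundles. Put $W=Y\times Z$ and $c=\dim Z\ge1$, and fix a very ample line bundle $\Ocal_W(1)$. By Serre duality and Serre vanishing, we can choose $m\ge1$ such that $\omega_W(cm)$ is ample and
\begin{equation}\label{vanishing}
H^i(W,L_{jl}(-rm))=0\qquad\text{for all } i<d+c,\ \ 1\le r\le c,\ \ 0\le j,l\le2.
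\end{equation}
Let $X$ be the intersection of $c$ general members of $|\Ocal_W(m)|$. By Bertini's theorem, $X$ is smooth of dimension $d$, and $\omega_X=\omega_W(cm)|_X$ is ample. Any $c$ ample divisors have a common point in each fibre of $W\la Y$, so $X\la Y$ is surjective.

The Koszul resolution of the ideal sheaf $\Ical_X$ and \eqref{vanishing} give $H^i(W,\Ical_X\otimes L_{jl})=0$ for $i\le d$. Consider the maps
\[ \Ext^i_\Lambda(S_j,S_l)\cong H^i(Z,L_{jl})\la H^i(W,L_{jl})\la H^i(X,L_{jl}). \]
Both arrows are bijective for $i\le1$ and injective for $i=2$. For the first arrow, this follows from the K\"unneth formula and $H^1(Y,\Ocal_Y)=0$. For the second, it follows from the vanishing just noted, since $d\ge2$. In particular $H^0(X,\Ocal_X)=k$, so $X$ is a variety.

Let $\Ecal$ be the pullback to $X$ of the vector bundle $\Psi(\Lambda)$, with its right action of $\Lambda$, and put $\Phi=\Ecal\otimes_\Lambda-$. On finite dimensional modules, $\Phi$ is the pullback of $\Psi$. It is exact there, because short exact sequences of vector bundles remain exact under pullback. So $\Ecal$ is flat over $\Lambda$, and $\Phi\colon\Mod\Lambda\la\Qcoh X$ is exact. We claim that for all modules $M$ and $M'$ the map
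\[ \Ext^i_\Lambda(M,M')\la\Ext^i_X(\Phi M,\Phi M') \]
is bijective for $i\le1$ and injective for $i=2$.

If $M=S_j\otimes V$ and $M'=S_l\otimes V'$ for vector spaces $V$ and $V'$, then this map is obtained from the one for $S_j$ and $S_l$ by applying the exact functor $\Hom_k(V,-\otimes V')$. So the claim holds in this case. In general, the claim says that the cone of $\RHom_\Lambda(M,M')\la\RHom_X(\Phi M,\Phi M')$ has no cohomology in degrees $\le1$. This property is preserved by extensions in either variable. Every $\Lambda$-module has a filtration with three factors of the form $S_j\otimes V$, and the claim follows.

Thus $\Phi$ is fully faithful, and every extension of $\Phi M$ by $\Phi M'$ comes from an extension of modules. As $\Acal$ is closed under extensions in $\Mod\Lambda$, the bundle $\Ecal$ realises $\Acal$ on $X$. We conclude by Theorem \ref{criterion}.
\end{proof}

\section{Examples}

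\begin{example}
Suppose that the characteristic of $k$ is not two. Then $G$ has six elements. There are $24$ matrices of type (i) and $48$ of type (ii). The pairs $(g',g)$ in (iii) are the eleven pairs with an entry equal to $1$, together with $(y,y)$, $(t,y)$ and $(w,t)$. So $N=86$. The $k$-span of $G$ has basis $1,x,x^2,t,tx$, whence $\dim H=20$ and $\dim U=66$. The curve $C$ therefore has $86$ smooth branches at $p$, and its arithmetic genus is
\[ \dim_k\widetilde A/A=2\cdot86-1-66=105. \]
The telescope conjecture holds for the normalisation of $C$ and, by \cite{N1}, for every affine open subscheme of $C$. So it is not a Zariski local property, and it does not descend along finite birational morphisms.
\end{example}

\begin{example}
Take $k=\mathbb{C}$ and $Y=\PP^2$ in Theorem \ref{smooth varieties}. The variety $W$ is a tower of projective bundles, so it is simply connected. By the Lefschetz hyperplane theorem, so is $X$. The telescope conjecture thus fails for a simply connected minimal complex surface of general type.
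\end{example}

\begin{remark}
By \cite{AJS,BF}, the smashing subcategories constructed here are not tensor ideals. The singular point of $C$ has large embedding dimension, and our surfaces are of general type. Our arguments do not decide whether the conjecture can fail for a plane curve, or for a smooth surface of smaller Kodaira dimension.
\end{remark}

\end{document}
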